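# Rational points on complete intersections of two quadric surfaces: the uniform exponent 3/8

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every non-singular complete intersection of two quadrics in $\mathbb P^3$ over $\mathbb Q$ has $O(B^{3/8})$ rational points of height at most $B$, with an absolute implied constant. The proof uses local heights, sphere packing, and a 2-descent carried out on many quadratic twists at once.

**Contents.** 1. Introduction. 2. Proof of Theorem 1.1. 3. Savings in the rank. 4. The uniform bound. 5. Proof of Lemma 2.4.

## 1. Introduction

Let $C\subset\mathbb P^3$ be a non-singular curve cut out by two quadratic forms $q_1,q_2\in\mathbb Z[x_0,x_1,x_2,x_3]$, and let $H$ be the naive height on $\mathbb P^3(\mathbb Q)$. We look for bounds on
$$N(B):=\#\{P\in C(\mathbb Q):H(P)\le B\}$$
which do not depend on $q_1,q_2$.

The Jacobian of $C$ has an equation
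$$E:\ y^2=x^3+\alpha x+\beta\qquad(\alpha,\beta\in\mathbb Z)$$
which is *reduced*, meaning that no prime satisfies both $p^4\mid\alpha$ and $p^6\mid\beta$. Let $\Delta$ be its discriminant and put
$$X=X(E):=\max(|\alpha|^{1/4},|\beta|^{1/6}),$$
so that $\Delta\ll X^{12}$. For $0<c<1$ put
$$\nu=\nu(c):=\frac12\Big(\frac1{\sqrt{1-c^2}}-1\Big),\qquad R(c):=(1+\nu)\log(1+\nu)-\nu\log\nu .$$
We begin with an estimate involving the rank $r$ of $E(\mathbb Q)$.

**Theorem 1.1.** *For $B\ge3$, $0<c<1$ and $\varepsilon>0$ we have*
$$N(B)\ll B^{\varepsilon}e^{R(c)r}\Big(\frac{B^{(1-c)/2}}{X^{(1+7c)/8}}+1\Big).$$
*The implied constant depends only on $\varepsilon$ and on a compact subinterval of $(0,1)$ containing $c$.*

Tran [23] proved that $N(B)\ll m^r(B^{1/(2m^2)}+m^2)\log B$ for every integer $m\ge1$. For simultaneously diagonal forms he also saved the eighth root of the height of $C$ in the bound $B^{1/2+\varepsilon}$. Theorem 1.1 gives both kinds of saving at once, for all $C$.

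Its proof follows Helfgott and Venkatesh [13], who combined congruence conditions and local heights with the sphere packing bound of Kabatiansky and Levenshtein [15]. The gain from the bad places is of the kind used by Hindry and Silverman [14].

If $E$ has a rational point of order 2, descent by a 2-isogeny gives $2^r\ll_\varepsilon X^\varepsilon$. Moreover $\log X\ll\log B$ unless $N(B)\le8$ (see Section 2). Taking $c$ close to 1 therefore gives the following.

**Corollary 1.2.** *If $E$ has a rational point of order 2, in particular if $q_1$ and $q_2$ are diagonal, then $N(B)\ll_\varepsilon B^\varepsilon$.*

This corollary is essentially known. Sharper estimates for Weierstrass models are due to Bombieri and Zannier [4], Naccarato [19] and Dujella [9]. The difficulty lies with the remaining curves.

For arbitrary $C$, the determinant method gives $B^{1/2+\varepsilon}$ (Heath-Brown [12]), $B^{1/2}\log B$ (Salberger [20]) and $B^{1/2}$ (Walsh [24]). Ellenberg and Venkatesh [10] showed that a small power can be saved on non-rational curves. Tran [23, Theorem 1.3] obtained $B^{1/2-\delta}$ for every $\delta<3/392$ in the diagonal case. Our main result allows $\delta=1/8$ with no condition on the forms.

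**Theorem 1.3.** *For every non-singular complete intersection $C$ of two quadrics in $\mathbb P^3$ over $\mathbb Q$ and every $B\ge1$,*
$$N(B)\ll B^{3/8},$$
*with an absolute implied constant.*

To pass from Theorem 1.1 to Theorem 1.3 we need a bound for $r$. Bhargava, Shankar, Taniguchi, Thorne, Tsimerman and Zhao [3] proved $2^r\ll|\Delta|^{0.2785}\ll X^{3.342}$, which would lead to the exponent $0.393$. In Section 3 we prove $2^r\ll X^{14/5}$.

One expects $N(B)\ll_\varepsilon B^\varepsilon$ for all $C$. We do not prove this. By Theorem 1.1 it would follow from $r=o(\log X)$.

Throughout, $\varepsilon$ is an arbitrarily small positive number which may change from line to line, and implied constants may depend on it. We freely use that $\prod_{p\mid D}K(1+\operatorname{ord}_pD)\ll D^\varepsilon$ for fixed $K$.

## 2. Proof of Theorem 1.1

We shall divide the points into few classes, each lying in a ball of $E(\mathbb Q)\otimes\mathbb R$ and consisting of well separated points.

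Write $|P|^2=\frac12\lim4^{-k}h(x(2^kP))$ for the canonical height, and let $\lambda_v$ be the Néron local heights, normalised as in [21, Chapter VI]. Fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_v$ for each place $v$ of $\mathbb Q$. For $P\neq O$, the height $|P|^2$ is then the average of $\sum_v\lambda_v$ over the conjugates of $P$. Put
$$\mu_p=\tfrac1{12}\operatorname{ord}_p(\Delta)\log p,\qquad \mu_\infty=\log X-\tfrac1{12}\log|\Delta|,$$
so that $\sum_v\mu_v=\log X$.

For $P\in E(\overline{\mathbb Q}_p)$, set $\|P\|_p=\min(1,|x(P)|_p^{-1/2})$, and call $P$ *regular* if its reduction is non-singular.

At infinity, write $E(\mathbb C)=\mathbb C/(\mathbb Z+\tau\mathbb Z)$ with $\tau$ in the standard fundamental domain. Set $\|P\|_\infty=\min(1,\operatorname{dist}(P,O))$, and call $P$ *regular* if $\operatorname{dist}(P,O)\le1$.

In each case $\|P-Q\|_v$ is a metric, ultrametric for finite $v$, and points with $\|P\|_v<1$ are regular.

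**Lemma 2.1.** *Let $\kappa_p=0$ and let $\kappa_\infty$ be a suitable absolute constant. For $P\ne O$,*
$$-\tfrac12\mu_v-\kappa_v\le\lambda_v(P)\le\mu_v-\log\|P\|_v+\kappa_v .$$
*If $P$ is regular, then also $\lambda_v(P)\ge\mu_v-\log\|P\|_v-\kappa_v$.*

*Proof.* For finite $v$ these are results of Tate, valid for any integral Weierstrass equation; see [22, Theorem 4.1] and [21, Theorem VI.4.1].

At infinity we have $e^{2\pi\operatorname{Im}\tau}\asymp|j|+|j-1728|\asymp X^{12}/|\Delta|$. Hence $2\pi\operatorname{Im}\tau=12\mu_\infty+O(1)$. Represent $\pm P$ by $z$ with $|\operatorname{Re}z|\le\frac12$ and $b:=\operatorname{Im}z/\operatorname{Im}\tau\in[0,\frac12]$. By [21, Theorem VI.3.4],
$$\lambda_\infty(P)=\pi\big(b^2-b+\tfrac16\big)\operatorname{Im}\tau-\log|1-e^{2\pi iz}|+O(1).$$
Here $|1-e^{2\pi iz}|\asymp\|P\|_\infty$ and $-\frac1{12}\le b^2-b+\frac16\le\frac16$. If $P$ is regular, then $b\operatorname{Im}\tau\le1$. All three inequalities follow. ∎

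For $k\ge0$ let $E_p^k$ be the group of regular points of $E(\mathbb Q_p)$ with $\|P\|_p\le p^{-k}$. A reduced equation is minimal at $p\ge5$, and differs from a minimal one by a bounded scaling at 2 and 3. The Kodaira–Néron theorem and the formal group therefore give
$$[E(\mathbb Q_p):E_p^0]\ll1+\operatorname{ord}_p\Delta,\qquad [E_p^k:E_p^{k+j}]\le3p^j.\tag{1}$$
The first index is 1 if $p\nmid\Delta$. Since $\operatorname{Im}\tau\ll\log3X$, we can also cut $E(\mathbb C)$ into $O(\log 3X)$ pieces within which all differences are regular.

Let $S$ be the set counted by $N(B)$. We may assume $\#S\ge9$. By [23, Lemma 2.1], we may then choose $q_1,q_2$ with coefficients $B^{O(1)}$.

Take a rational point as origin, so that $C=E$, and let $A\in E(\mathbb Q)$ be the sum of the four points in a plane section. An equation for $E$ and the covering map $P\mapsto4P-A$ are given by universal polynomials in the coordinates and the coefficients of $q_1,q_2$; see [1, Section 3]. Together with the rank bound of Brumer and Kramer [6], this gives
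$$\log X\ll\log B,\qquad r\ll\log B,\qquad |4P-A|^2\ll\log B\quad(P\in S).\tag{2}$$
There is also a positive multiple $D$ of $\Delta$, with $\log D\ll\log B$, such that $q_1=q_2=0$ is a non-singular curve modulo each $p\nmid D$.

Let $P_1,\dots,P_4$ be non-coplanar points of $C$, with coordinate vectors $\mathbf x_i$. Equivalently, they are distinct and their sum is not $A$. With $|\cdot|_v$ the maximum norm, define
$$\Phi_v=\lambda_v\Big(\sum_iP_i-A\Big)+\sum_{i<j}\lambda_v(P_i-P_j)+\log\frac{|\det(\mathbf x_1,\dots,\mathbf x_4)|_v}{\prod_i|\mathbf x_i|_v}.\tag{3}$$
The last term is at most $0$ for finite $v$, and at most $\log24$ for $v=\infty$. The next lemma is a local version of the Frobenius–Stickelberger determinant formula.

**Lemma 2.2.** *There are functions $\varphi_v$ on $C(\overline{\mathbb Q}_v)$ such that $\Phi_v=\sum_i\varphi_v(P_i)$. For $P\in S$ we have $\varphi_p(P)=0$ if $p\nmid D$, and*
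$$\sum_v\varphi_v(P)=4|P-\tfrac14A|^2-\log H(P),\qquad \sum_v|\varphi_v(P)|\ll\log B .$$

*Proof.* If a rational function $f$ has divisor $\sum n_i(Q_i)$, then $\sum n_i\lambda_v(P-Q_i)+\log|f(P)|_v$ is constant [16, Chapter 11, §1]. So, if a linear form $\ell$ cuts out $Q_1,\dots,Q_4$, the function
$$\sum_i\lambda_v(P-Q_i)+\log\frac{|\ell(\mathbf x)|_v}{|\mathbf x|_v}$$
depends on $\ell$ only through an additive constant. After adjusting the constants, these functions glue to a function $\psi$ on all of $C$.

Taking $\ell=\det(\,\cdot\,,\mathbf x_2,\mathbf x_3,\mathbf x_4)$ shows that $\Phi_v-\sum_i\psi(P_i)$ is independent of $P_1$. By symmetry it is independent of each $P_i$. Any two non-coplanar quadruples can be joined through a general one by changing one point at a time, so the difference is constant. Adding a quarter of it to $\psi$ gives $\varphi_v$.

Let $P_0\in S$. No three points of $C$ are collinear, and a plane contains at most four. As $\#S\ge9$, we can choose $P_1,\dots,P_4\in S$ so that no four of $P_0,\dots,P_4$ are coplanar. Writing $\Phi_v^{(i)}$ for the value with $P_i$ omitted, we have
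$$4\varphi_v(P_0)=\Phi_v^{(1)}+\dots+\Phi_v^{(4)}-3\Phi_v^{(0)}.$$
It is therefore enough to check the corresponding assertions for $\Phi_v$ on quadruples from $S$.

If $p\nmid D$, our equations define a smooth model $\mathcal C$ over $\mathbb Z_p$, and $\lambda_p/\log p$ is the intersection number with the zero section. The divisor of the determinant on $\mathcal C^4$ is
$$\sum_{i<j}\{P_i=P_j\}+\Big\{\sum_iP_i=A\Big\}.$$
It has no vertical part because the special fibre spans $\mathbb P^3$. Hence $\Phi_p=0$.

By the product formula,
$$\sum_v\Phi_v=\Big|\sum_iP_i-A\Big|^2+\sum_{i<j}|P_i-P_j|^2-\sum_i\log H(P_i)=\sum_i\Big(4|P_i-\tfrac14A|^2-\log H(P_i)\Big).$$

Finally, the lower bound in Lemma 2.1 gives $\sum_v|\lambda_v(Q)|\le|Q|^2+O(\log3X)$ for rational $Q\ne O$. The absolute values of the last term in (3) sum to at most $4\log B+O(1)$. So $\sum_v|\Phi_v|\ll\log B$ by (2). ∎

**Lemma 2.3.** *The set $S$ can be divided into $O(B^\varepsilon)$ classes, each having a number $\eta\ge\log X$ with the following properties.*

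(i) *Every $P$ in the class satisfies $|P-\frac14A|^2\le\frac14\log B+\frac7{16}\eta$.*

(ii) *For any $t\ge0$ the class splits into $O(e^t)$ parts, in each of which distinct points satisfy $|P-Q|^2\ge\eta+t-O(1)$.*

*Proof.* Put $l_p=\log p$ and $l_\infty=1$. Let $k_v(P)$ be the least integer $k\ge0$ with
$$\varphi_v(P)\le\tfrac74(\mu_v+kl_v).$$
By Lemma 2.2, $k_p=0$ for $p\nmid D$, and $\sum_vk_vl_v\ll\log B$. The number of integers up to $Z$ composed of primes dividing $D$ is at most $Z^\varepsilon\prod_{p\mid D}(1-p^{-\varepsilon})^{-1}\ll(ZD)^\varepsilon$. Hence only $O(B^\varepsilon)$ vectors $(k_v)$ occur.

Fix one of them, let $S'$ be the corresponding set of points, and put $\eta=\log X+\sum_vk_vl_v$. Then (i) holds on $S'$ by Lemma 2.2.

Suppose $k=k_p\ge1$. We claim that $S'$ meets at most four cosets of $E_p^k$. Otherwise take $P_1,\dots,P_5\in S'$ in different cosets. The two points $P_1+P_2+P_3+P_i-A$, for $i=4,5$, cannot both lie in $E_p^k$. Say the first does not. Then $P_1,\dots,P_4$ are non-coplanar, and all seven arguments of $\lambda_p$ in (3) have norm at least $p^{1-k}$. Lemma 2.1 gives
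$$\sum_{i=1}^4\varphi_p(P_i)\le7\big(\mu_p+(k-1)l_p\big),$$
contrary to the minimality of $k$.

Suppose $k=k_\infty\ge1$, and that five points of $S'$ satisfy $\|P_i-P_j\|_\infty>Ke^{-k}$ for $i\neq j$. One of the same two sums has norm greater than $\frac12Ke^{-k}$, and we reach the same contradiction if $K$ is a large absolute constant. Thus $S'$ is covered by four balls of radius $Ke^{-k}$.

Now divide $S'$ according to the cosets of $E_p^{k_p}$ for all $p\mid D$, using (1) to count them when $k_p=0$. At infinity, use the four balls if $2Ke^{-k_\infty}<1$. Otherwise $k_\infty=O(1)$, and we use the $O(\log3X)$ pieces described after (1). This gives $O(B^\varepsilon)$ classes.

Within a class, distinct points satisfy $\lambda_v(P-Q)\ge\mu_v+k_vl_v$, up to an error $O(1)$ at infinity. To obtain (ii), subdivide by the cosets of $E_2^{k_2+j}$ with $j=\lceil t/\log2\rceil$, and sum over $v$. ∎

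We also need a weighted form of the bound of Kabatiansky and Levenshtein. Its proof is postponed to Section 5. The weights will be needed in Section 3.

**Lemma 2.4.** *Let $0<c<1$ and $T>0$. Let $e_1,\dots,e_s\in\mathbb R^\rho$ satisfy $|e_i|^2\le T$, and put $y_{ij}=1-|e_i-e_j|^2/(2T)$. Then*
$$s^2\ll_{c,\varepsilon}e^{(R(c)+\varepsilon)\rho}\sum_{i,j:\ y_{ij}>c}y_{ij}^{\,2\nu(c)\rho},$$
*where the sum includes the terms $i=j$.*

In particular, if $y_{ij}\le c$ for all $i\ne j$, then
$$s\ll e^{(R(c)+\varepsilon)\rho}.\tag{4}$$
Rounding $c$ up to a fine grid shows that (4) is uniform for $c$ in a compact subinterval of $(0,1)$.

We can now prove Theorem 1.1. For a class as in Lemma 2.3, put $T=\frac14\log B+\frac7{16}\eta$. Then
$$2(1-c)T-\eta=\frac{1-c}2\log B-\frac{1+7c}8\,\eta .$$
Let $t$ be the positive part of this number plus a large absolute constant. Distinct points in the same part then satisfy $|P-Q|^2\ge2(1-c)T$. By (4) and (2), each part has $O(B^\varepsilon e^{R(c)r})$ points. There are $O(e^t)$ parts and $\eta\ge\log X$, so the theorem follows. ∎

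## 3. Savings in the rank

In this section $E$ is any elliptic curve over $\mathbb Q$, given by a reduced equation. Let $V=\operatorname{Sel}_2(E)$ and $n=\#V$.

**Theorem 3.1.** *We have $2^r\le n\ll X^{14/5}$.*

As in [3], we represent the classes to be counted by small points on about $X^2$ auxiliary curves, and obtain an inequality with $n$ on both sides. We make two further savings. The auxiliary curves, which here are quadratic twists of $E$, usually have smaller rank than $V$ allows (Lemma 3.3). Also, differences of congruent small points rarely have the same Selmer class, even on different twists (Lemma 3.4).

For squarefree $m$, let $E_m$ be the twist $y^2=x^3+m^2\alpha x+m^3\beta$. We identify $E_m[2]$ with $E[2]$. The Selmer conditions for the two curves agree at all primes not dividing $m\Delta$, and the groups $H^1(\mathbb Q_v,E[2])$ have bounded order. So the intersection of the two Selmer groups has index $O(|m\Delta|^\varepsilon)$ in each of them.

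We shall obtain an exponent strictly below $14/5$. After twisting, we may therefore assume that no prime satisfies both $p^2\mid\alpha$ and $p^3\mid\beta$. Then every $E_m$ is reduced, and $X(E_m)=|m|^{1/2}X$.

By Brumer and Kramer [6] (see [3, Section 5]),
$$n\ll X^\varepsilon\,\#\operatorname{Cl}\big(\mathbb Q[x]/(x^3+\alpha x+\beta)\big)[2].\tag{5}$$
If the cubic is reducible, genus theory gives $n\ll X^\varepsilon$. We assume from now on that it is irreducible, that $n\ge2$, and that $L:=\log X$ is large. Note that (5) implies $\log n\ll L$.

Let $\chi_m$ be the character of $\mathbb Q(\sqrt m)$, and put
$$\Gamma_m=\{P\in E(\overline{\mathbb Q}):\sigma P=\chi_m(\sigma)P\text{ for all }\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)\}.$$
The map $(x,y)\mapsto(mx,m\sqrt m\,y)$ identifies $\Gamma_m$ with $E_m(\mathbb Q)$ and preserves canonical heights. The Kummer class $\delta(P)\in H^1(\mathbb Q,E[2])$ of $P\in\Gamma_m$ is represented by $\sigma\mapsto\sigma Q-\chi_m(\sigma)Q$, where $2Q=P$. Put $W_m=\delta(\Gamma_m)\cap V$. The comparison of Selmer groups above gives
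$$2^{\operatorname{rank}\Gamma_m}\ll X^\varepsilon\,\#W_m\qquad(|m|\ll X^2).\tag{6}$$

We recall the classical description of $V$; see [5], [2, Section 3] and [7]. Each non-zero $\xi\in V$ is represented by an integral binary quartic form $g$ with invariants $I=-48\alpha$, $J=-1728\beta$ and no rational linear factor. Its discriminant is $2^8\Delta$. As its resolvent cubic is irreducible, so is $g$.

The curve $mz^2=g(s,t)$ is the 2-covering of $E_m$ with class $\xi$. Thus it has a rational point if and only if $\xi\in W_m$. Such a point maps to some $P\in\Gamma_m$ with
$$\delta(P)=\xi,\qquad x(P)=\frac{g_4(s,t)}{48\,g(s,t)},$$
where $g_4=\frac13(g_{st}^2-g_{ss}g_{tt})$ is the integral quartic covariant of $g$.

**Lemma 3.2.** *There is an absolute constant $K_0$ such that every non-zero $\xi\in V$ equals $\delta(u_\xi)$ for some $u_\xi\in\Gamma_m$ with $|m|\le K_0X^2$ and $|u_\xi|^2\le2L+K_0$.*

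*Proof.* By [2, Section 2.1], a real substitution of determinant $\pm1$ takes $g$ to a form with coefficients $O(X^2)$. Minkowski's theorem then gives coprime integers $s,t$ with $0<|g(s,t)|\ll X^2$ and $g_4(s,t)\ll X^4$. Let $m$ be the squarefree part of $g(s,t)$, and let $u_\xi$ be the resulting point.

For a fraction $x=a/b$, put $\mathcal H=\max(|a|,X^2|b|)$. Duplication replaces $(a,b)$ by
$$\big(a^4-2\alpha a^2b^2-8\beta ab^3+\alpha^2b^4,\ \ 4b(a^3+\alpha ab^2+\beta b^3)\big),$$
and so replaces $\mathcal H$ by at most $12\mathcal H^4$. Hence the canonical height is at most $\frac12\log\mathcal H+O(1)$. In our case $\mathcal H\ll X^4$. ∎

The next lemma starts from the factorisation used in a second descent [18]. The alternation of squaring and duality in its proof is modelled on Heath-Brown's argument in [11].

**Lemma 3.3.** *We have $\displaystyle\sum_{|m|\le K_0X^2}\#W_m\ll X^{2+\varepsilon}n^{3/4}$.*

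*Proof.* The zero class contributes $O(X^2)$. It suffices to show that a given $\xi\ne0$ lies in $W_m$ for $O(X^{2+\varepsilon}n^{-1/4})$ of these $m$.

Let $g$ represent $\xi$, and let $F=\mathbb Q(\vartheta)$ with $g(\vartheta,1)=0$. Its absolute discriminant satisfies $d_F\ll X^{12}$. By a *genus* we mean a coset of $\operatorname{Cl}(F)^2$, and we let $h_2$ be the number of genera.

We use two results from [3, Section 5]. First, $h_2\ll d_F^{0.2785}\le d_F^{1/3}$. Second, the 2-torsion subgroups of the class groups of $F$ and of its cubic resolvent have the same order up to a factor $O(d_F^\varepsilon)$. With (5), the latter gives $n\ll X^\varepsilon h_2$.

Let $M(Z)$ be the largest number of integral ideals of norm at most $Z$ in one genus.

If $\xi\in W_m$, then $g(s,t)=mz^2$ with coprime $s,t$ and a non-zero integer $z$. The ideal $\mathfrak b=(s-\vartheta t)(1,\vartheta)^{-1}$ is integral, and its norm is $|g(s,t)|$ divided by the content of $g$. For $p\nmid\Delta$, the roots of $g$ are distinct in $\mathbb P^1(\overline{\mathbb F}_p)$. So at most one prime above $p$ divides $\mathfrak b$, and it has degree one.

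Therefore $\mathfrak b=\mathfrak a\mathfrak s\mathfrak z^2$, where $\mathfrak s$ is a squarefree divisor of $(\Delta)$ and $\mathrm N\mathfrak a$ is the part of $|m|$ prime to $\Delta$. There are $O(X^\varepsilon)$ choices for $\mathfrak s$, and each determines the genus of $\mathfrak a$. Hence the number of $m$ is $O(X^\varepsilon M(K_0X^2))$.

It remains to estimate $M$. Multiplying ideals and using the divisor bound gives
$$M(Z)^2\ll Z^\varepsilon M(Z^2).\tag{7}$$

Let $\Omega$ be the inverse Mellin transform of the gamma factor of $F$. It is positive and decreasing, and $\Omega(x)\ll_a x^{-a}$ for every $a>0$. For a genus $\mathcal G$, put $\Theta(Z,\mathcal G)=\sum_{\mathfrak a\in\mathcal G}\Omega(\mathrm N\mathfrak a/Z)$.

The completed zeta function of $\mathcal G$ has simple poles at $1$ and $0$, with residues $\omega$ and $-\omega$, where $0<\omega\ll d_F^{1/2+\varepsilon}/h_2$. Hecke's functional equation [17, Chapter XIII] relates it to the completed zeta function of a dual genus $\mathcal G'$. Shifting the contour gives
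$$\Theta(Z,\mathcal G)=\omega\big(Zd_F^{-1/2}-1\big)+Zd_F^{-1/2}\,\Theta(d_F/Z,\mathcal G').$$
Consequently, for $Z\ge1$ and any fixed $\theta>0$,
$$\frac{M(Z)}Z\ll d_F^{\varepsilon}\Big(\frac1{h_2}+d_F^{-1/2}M(d_F^{1+\theta}/Z)\Big).$$
Put $Z_0=d_F^{(1+\theta)/3}$. Combining the last estimate with (7), we obtain
$$\Big(\frac{M(Z)}Z\Big)^2\ll Z^{\varepsilon}\Big(\frac1{h_2}+d_F^{-1/6+\theta/3}\,\frac{M(Z_0)}{Z_0}\Big)\qquad(Z\ge Z_0).$$

We take $\theta$ arbitrarily small and recall that $d_F^{-1/6}\ll h_2^{-1/2}$. The case $Z=Z_0$ gives $M(Z_0)\ll Z_0^{1+\varepsilon}h_2^{-1/2}$. Substituting this back gives $M(Z)\ll Z^{1+\varepsilon}h_2^{-1/2}$ for all $Z\ge Z_0$. Since $Z_0\ll X^{4+4\theta}$, a last application of (7) yields
$$M(K_0X^2)\ll X^{2+\varepsilon}h_2^{-1/4}\ll X^{2+\varepsilon}n^{-1/4}.\qquad∎$$

Let $Y\ge1$ be a power of 2. Call $w\in\Gamma_m$ *$Y$-good* if, as a point of $E_m$, it is regular at every place and satisfies $\|w\|_2\le1/(8Y)$. For odd squarefree $d$, write $d\mid w$ if $\|w\|_p\le1/p$ on $E_m$ for every $p\mid d$. Lemma 2.1, applied to $E_m$, shows that a $Y$-good point $w\ne O$ with $d\mid w$ satisfies
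$$|w|^2\ge\log\big(|m|^{1/2}XYd\big)-O(1).\tag{8}$$

**Lemma 3.4.** *There is an absolute constant $K_1$ with the following property. Let $d\le X$ be odd and squarefree. Then $\bigcup_m\Gamma_m$ contains $O(nX^\varepsilon)$ $Y$-good points $w$ with*
$$\delta(w)\in V,\qquad d\mid w,\qquad |w|^2\le2\log(XYd)-K_1 .$$

*Proof.* The local conditions on $w$ remain true on $E$. For $v=\infty$ and for $p\nmid m$ the two notions coincide. For $p\mid m$, regularity on $E_m$ means $|mx(w)|_p\ge1$. Then $|x(w)|_p>1$, so $w$ is regular on $E$, and its norm there is no larger. We work on $E$ from now on.

At each place $v$ dividing $\Delta d\infty$, choose a half $Q_{w,v}$ of $w$ as follows.

- At infinity, take it within distance $\frac12$ of $O$.
- At 2, take it with norm at most $1/(4Y)$. This is possible because the formal logarithm is an isometric isomorphism on the open disc of radius $\frac12$.
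- At odd $p$, take it regular, and with norm at most $1/p$ if $p\mid d$. This is possible because the corresponding subgroups of $E(\overline{\mathbb Q}_p)$ are 2-divisible.

Now fix a class in $V$ and a cocycle $(\xi_\sigma)$ representing it. Each $w\in\Gamma_m$ of this class has a half $Q_w$ with $\sigma Q_w=\chi_m(\sigma)Q_w+\xi_\sigma$. There are $O(X^\varepsilon)$ possibilities for the collection of 2-torsion points $(Q_w-Q_{w,v})_v$. We show that each possibility determines $w$ up to sign.

Suppose that $w\in\Gamma_m$ and $w'\in\Gamma_{m'}$ give the same collection, and that $w\ne\pm w'$. The cocycle cancels in $Q_w\pm Q_{w'}$. So all conjugates of these two points have the form $\pm Q_w\pm Q_{w'}$, and they are non-zero. At each of the places above, the torsion points cancel too, and these conjugates equal $\pm Q_{w,v}\pm Q_{w',v}$.

They are therefore regular at every place, with norm at most $1/Y$ at 2 and at most $1/p$ at each $p\mid d$. By Lemma 2.1,
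$$|Q_w\pm Q_{w'}|^2\ge\log(XYd)-O(1).$$
Adding the two inequalities gives $\frac12(|w|^2+|w'|^2)\ge2\log(XYd)-O(1)$. This is a contradiction if $K_1$ is large. ∎

*Proof of Theorem 3.1.* Sort the points $u_\xi$ by the dyadic size of $m$ and by the rank of $\Gamma_m$, which is $O(L)$ by (6). We obtain a power $Y\ge1$ of 2, an integer $\rho\ll L$, and a set $\mathcal M$ of values of $m$ with
$$|m|\asymp X^2/Y^2,\qquad\operatorname{rank}\Gamma_m=\rho ,$$
which together carry $\gg n/L^2$ of the points. We discard the other points.

We have $\#\mathcal M\ll X^2/Y^2$. By (6) and Lemma 3.3, we also have $\#\mathcal M\ll X^{2+\varepsilon}n^{3/4}2^{-\rho}$. A weighted geometric mean of these bounds gives
$$Y\,\#\mathcal M\;2^{\gamma\rho}\ll X^{2+\varepsilon}\,Y^{2\gamma-1}n^{3\gamma/4}\qquad(0\le\gamma\le1).\tag{9}$$

By (1) and the remark following it, the points on each $\Gamma_m$ can be divided into $O(X^\varepsilon Y)$ *cells* within which all differences are $Y$-good. Put $T=2L+K_0$. By Lemma 3.2 and (8), distinct points $u,u'$ of a cell satisfy
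$$|u|^2\le T,\qquad |u-u'|^2\ge2L-O(1).\tag{10}$$

*Case 1: $Y\ge X^{1/4}$.* We have $R(\frac12)/\log2=0.4014\ldots$, so (4) and (10) show that each cell has $O(2^{0.402\rho})$ points. By (9),
$$n\ll X^{2+\varepsilon}Y^{-0.196}n^{0.3015}\le X^{1.951+\varepsilon}n^{0.3015}.$$
Hence $n\ll X^{2.794}$.

*Case 2: $Y<X^{1/4}$.* We average over moduli having many divisors, so that the modulus in Lemma 3.4 can be adapted to $|w|$.

Fix a large integer $k$, on which implied constants may depend, and put $Z=X^{1/(2k)}$. Let $\mathcal D$ be the set of products of $k+1$ distinct primes from $(Z,2Z]$. Its elements have size $\asymp X^{1/2}Z$, and
$$X^{1/2-\varepsilon}Z\ll\#\mathcal D\ll X^{1/2}Z .$$
A non-zero difference $w$ of points in a cell has $|w|^2\le4T$. By (8), it is divisible by only $O(1)$ elements of $\mathcal D$.

For each $d\in\mathcal D$, use (1) to split every cell into $O(d)$ parts whose differences are divisible by $d$. Apply Lemma 2.4 to each part, with $c=\frac14$ and $\nu=\nu(\frac14)$. Sum over the parts using Cauchy's inequality, and then sum over $d$. This gives
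$$\frac{n^2}{Y\,\#\mathcal M}\ll X^\varepsilon e^{R(1/4)\rho}\Big(nX^{1/2}Z+\sum_{(u,u')}y^{2\nu\rho}\Big).\tag{11}$$
The sum runs over pairs of distinct points in a common cell such that $w=u-u'$ is divisible by some $d\in\mathcal D$ and
$$y:=1-\frac{|w|^2}{2T}>\frac14 .$$
For these pairs, (8) gives $|w|^2\ge\frac52L+\log Z-O(1)\ge\frac54T$. Hence $y\le\frac38$.

Cut $[\frac14,\frac38]$ into $O(L)$ intervals of length at most $1/L$, and consider the interval containing a given $y$. There $|w|^2=4(1-y)L+O(1)$.

We first count the possible $w$. Let $K_2$ be a large absolute constant, and let $i$ be the least integer with $Z^i\ge K_2X^{1-2y}/Y$. Since $1\le X^{1-2y}/Y\le X^{1/2}$, we have $1\le i\le k+1$. Thus $w$ is divisible by a product $d'$ of $i$ primes from $(Z,2Z]$, and
$$|w|^2\le2\log(XYd')-K_1 .$$
There are $O(ZX^{1-2y}/Y)$ such products, and $\delta(w)\in V$. By Lemma 3.4, the number of possible $w$ is $O(nZX^{1-2y+\varepsilon}/Y)$.

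Next we count the pairs with a given difference $w$. As $E(\mathbb Q)[2]=0$, the point $w$ determines $m$, so only $O(X^\varepsilon Y)$ cells are involved. If $u$ and $u-w$ lie in a cell, then
$$|u-\tfrac12w|^2\le T-\tfrac14|w|^2=(1+y)L+O(1).$$
By (10), we may apply (4) to the vectors $u-\frac12w$ with $c=y/(1+y)+O(1/L)$. Each cell therefore contains $O(X^\varepsilon e^{R(y/(1+y))\rho})$ such points $u$.

Define $\gamma(y)$ by
$$\gamma(y)\log2=R(\tfrac14)+2\nu\log y+R\Big(\frac y{1+y}\Big).$$
Numerically,
$$\nu=0.01639\ldots,\qquad R(\tfrac14)=0.08393\ldots,\qquad R(\tfrac15)=0.05752\ldots$$
In particular $\gamma(\frac14)\log2>R(\frac14)$, so the first term of (11) is no larger than our bound for $y=\frac14$. We conclude that, for some $y\in[\frac14,\frac38]$,
$$n\ll X^{1-2y+\varepsilon}Z\cdot Y\,\#\mathcal M\;2^{\gamma(y)\rho}.\tag{12}$$

To estimate $\gamma$, write $c=1/\cosh a$ with $a>0$. Differentiation gives
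$$R'(c)=\frac a{\sinh a}\coth^2a .\tag{13}$$
This decreases with $a$, so $R$ is convex. On our interval $y/(1+y)\le\frac3{11}$, and $R'(\frac3{11})<0.61$. Hence
$$0<\gamma'(y)\log2\le8\nu+0.61\cdot\tfrac{16}{25}<0.53 .$$
Also $\gamma(\frac14)<0.139$. Writing $y=\frac14+b$, we obtain $0<\gamma(y)<0.139+0.8b<\frac12$.

Now (9) and (12) give $n\ll X^{5/2-2b+\varepsilon}Z\,n^{3\gamma(y)/4}$. Since
$$\frac{5/2-2b}{1-\frac34\gamma(y)}\le\frac{2.5-2b}{0.89575-0.6b}\le\frac{2.5}{0.89575}<2.792,$$
we again get $n\ll X^{2.794}$ once $k$ is large enough. ∎

## 4. The uniform bound

We now prove Theorem 1.3. As in [10] and [23], the loss from the rank is balanced against the saving for curves of large height.

We may assume $B\ge3$ and $N(B)\ge9$. Write $X=B^\theta$. By (2), $\theta$ is bounded by an absolute constant $\theta_0$. Since $2.8/\log2<4.04$, Theorems 1.1 and 3.1 give
$$N(B)\ll B^\varepsilon X^{4.04R(c)}\Big(\frac{B^{(1-c)/2}}{X^{(1+7c)/8}}+1\Big).\tag{14}$$
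The two terms in the bracket are equal when $\theta=f(c):=4(1-c)/(1+7c)$. The function $f$ is decreasing.

Put $c_0=0.252$. Then $R(c_0)<0.0851$, and so
$$4.04R(c_0)<0.344<\frac{1+7c_0}8.\tag{15}$$
Fix also $c_1\in(0,c_0)$ so small that $4.04R(c_1)\theta_0\le\frac14$.

If $\theta\le f(c_0)$, take $c=c_0$. The first term in (14) dominates, and (15) gives $N(B)\ll B^{(1-c_0)/2+\varepsilon}=B^{0.374+\varepsilon}$.

If $\theta\ge f(c_1)$, take $c=c_1$. The second term dominates, and $N(B)\ll B^{1/4+\varepsilon}$.

Otherwise, choose $c\in(c_1,c_0)$ with $f(c)=\theta$. Then $N(B)\ll B^{4.04R(c)f(c)+\varepsilon}$, and
$$R(c)f(c)=4\cdot\frac{R(c)}c\cdot\frac{c(1-c)}{1+7c}.$$
The factor $R(c)/c$ increases, because $R$ is convex by (13) and tends to $0$ at $0$. The last factor increases as long as $1-2c-7c^2>0$, which holds for $c\le c_0$. By (15),
$$4.04R(c)f(c)\le4.04R(c_0)f(c_0)<\frac{1-c_0}2=0.374 .$$

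In every case $N(B)\ll B^{0.374+\varepsilon}$, and Theorem 1.3 follows. ∎

## 5. Proof of Lemma 2.4

We use the linear programming method of [8] and [15], keeping track of the size of the auxiliary polynomial on $[c,1]$.

Replace $e_i$ by the unit vector $T^{-1/2}\big(e_i,\sqrt{T-|e_i|^2}\big)$. The inner products $x_{ij}$ of these vectors satisfy $x_{ij}\le y_{ij}$. Increasing $\rho$ by a bounded amount costs only a constant factor. So it suffices to treat unit vectors in $\mathbb R^\rho$, with $x_{ij}$ in place of $y_{ij}$, and with $\rho$ large in terms of $c$ and $\varepsilon$.

Let $p_0=1,p_1,\dots$ be the Gegenbauer polynomials, orthonormal for the probability measure proportional to $(1-x^2)^{(\rho-3)/2}dx$ on $[-1,1]$. We use the following standard facts.

- Each kernel $p_j(e\cdot e')$ on the unit sphere is positive semidefinite.
- A product $p_ip_j$ is a combination of the $p_l$ with non-negative coefficients.
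- The number $p_j(1)^2$ is the dimension of the space of spherical harmonics of degree $j$, and so is at most $\binom{\rho+j}j$.
- We have $xp_j=b_jp_{j+1}+b_{j-1}p_{j-1}$, where $b_j>0$ and
$$b_j^2=\frac{(j+1)(j+\rho-2)}{(2j+\rho-2)(2j+\rho)}.$$
- The zeros of $p_j$ are symmetric about $0$. They are the eigenvalues of the associated Jacobi matrix, and so have absolute value at most $2\max_{i<j}b_i$.

Choose $c'>c$ so close to $c$ that
$$R(c')<R(c)+\varepsilon,\qquad c'^2<\frac{2c^2}{1+c^2}.$$
Then fix an integer $l\ge2$ and $\theta>0$ with $c+\theta<c'\cos(\pi/l)$. Put $k=\lceil\nu(c')\rho\rceil$.

The inverse of the function $\nu(c)$ is $2\sqrt{\nu(1+\nu)}/(1+2\nu)$. Hence, as $\rho\to\infty$, we have $2b_j\to c'$ for $k\le j\le k+l$, and $2b_j\le c'+o(1)$ for all $j\le k+l$.

Define
$$G=\sum_{i=1}^{l-1}\sin(\pi i/l)\,p_{k+i},\qquad F=(x-c)G^2 .$$
For $0<i<l$, the coefficient of $p_{k+i}$ in $xG$ is $c'\cos(\pi/l)\sin(\pi i/l)+o(1)$. Its other coefficients are non-negative. So all coefficients of $(x-c-\theta)G$ are non-negative for large $\rho$.

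It follows that $F=(x-c-\theta)G\cdot G+\theta G^2$ has non-negative coefficients, and that the coefficient of $p_0$ is at least $\theta\sum_i\sin^2(\pi i/l)\ge\theta$. By positivity of the kernels, and since $F\le0$ on $[-1,c]$,
$$\theta s^2\le\sum_{i,j}F(x_{ij})\le\sum_{x_{ij}>c}F(x_{ij}).\tag{16}$$

Now let $c\le x\le1$ and $k<j<k+l$. Every zero $z$ of $p_j$ satisfies
$$z^2\le\frac{2c^2}{1+c^2}\le\frac{2x^2}{1+x^2},\qquad\text{and hence}\qquad\Big|\frac{x^2-z^2}{1-z^2}\Big|\le x^2 .$$
Multiplying over the positive zeros gives $|p_j(x)|\le p_j(1)x^j$. Moreover $j\ge\nu(c)\rho$, and Stirling's formula gives $p_j(1)^2\le\binom{\rho+j}j\ll e^{R(c')\rho}$. Therefore
$$F(x)\ll e^{(R(c)+\varepsilon)\rho}\,x^{2\nu(c)\rho}\qquad(c\le x\le1).$$
Inserting this in (16) proves the lemma. ∎
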